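\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}

\title{The exact $L^p$-range for the de Rham Laplacian on symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

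\begin{document}
\maketitle

\begin{abstract}
For every symmetric space $X$ of noncompact type and every degree $m$, the exponents $p$ for which the de Rham Laplacian is an isomorphism $H^{s+2}_{m,p}(X)\to H^s_{m,p}(X)$ are determined by a finite formula in terms of roots. They are also exactly the exponents for which the Riesz transforms $\nabla^i\Delta^{-1}$, $i\le2$, are bounded. This follows from a computation of the $L^p$-spectrum of the Casimir operator on any homogeneous vector bundle, valid also on tempered quotients of unbounded injectivity radius. In higher rank the range can be strictly larger than the one predicted by the bottom of the $L^2$-spectrum. All cases in which it is $(1,\infty)$ are listed.

\smallskip
{\bf Mathematics Subject Classification (2020)}: 58J50, 43A85, 22E46, 53C35

{\bf Key words}: Hodge-de Rham Laplacian, symmetric spaces, Sobolev spaces, $L^p$-spectrum, Riesz transforms
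\end{abstract}

\section{Statement of results and preliminaries}

{\bf 1.1.} Let $X=G/K$ be a Riemannian symmetric space of noncompact type, of dimension $n$ and arbitrary rank, and let $\Delta=dd^*+d^*d$. Denote by $H^s_{m,p}(X)$ the completion of the space $\mathcal D_m(X)$ of test $m$-forms in the norm $\|\eta\|_{p,s}=\sum_{i\le s}\|\nabla^i\eta\|_p$. For real hyperbolic space $\Hn$, Bruna \cite{Br} proved that $\Delta\colon H^{s+2}_{m,p}\to H^s_{m,p}$ is an isomorphism if $|2/p-1|<(|n-2m|-1)/(n-1)$. We find the necessary and sufficient condition on every $X$.

Let $\g=\kk\oplus\pp$ be the Cartan decomposition and $\delta=\operatorname{rank}\g_\C-\operatorname{rank}\kk_\C$. Let $\rho_\g$ be half the sum of the positive roots of $\g_\C$. For a parabolic subgroup $P=M_PA_PN_P$, let $\rho_P$ be half the sum of the roots of $\fa_P$ in $\fn_P$; we write $\rho$ when $P$ is minimal. For $H\in i\kk$ let $a_1(H)\ge\dots\ge a_n(H)$ be the eigenvalues of $\ad H$ on $\pp_\C$. If $m\le n/2$, put
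\begin{gather}
f(H)=\tfrac14\tr_{\g_\C}|\ad H|-\sum_{m<j\le n/2}a_j(H),\label{fm}\\
\ell_P=\max\{f(H):H\in i(\kk\cap\fm_P),\ |H|\le1\},\qquad \mu_P=|\rho_\g|^2-\ell_P^2,\label{mu}
\end{gather}
and finally
\[
\gamma_m=\gamma_{n-m}=\min_{P\ne G}\frac{\sqrt{\mu_P}}{|\rho_P|}.
\]
We will see that $\mu_P\ge0$ and $\gamma_m\le1$. Proposition \ref{finite} reduces $\gamma_m$ to a maximum over a finite set of weights. Our main result is:

\begin{Main}\label{A}
Let $1<p<\infty$ and let $s\ge0$ be an integer.

{\rm(a)} If $|n-2m|>\delta$, then $\gamma_m>0$, and $\Delta\colon H^{s+2}_{m,p}(X)\to H^s_{m,p}(X)$ is a topological isomorphism if and only if
\begin{equation}\label{range}
|2/p-1|<\gamma_m .
\end{equation}
Each of the operators $\nabla^i\Delta^{-1}$, $i=0,1,2$, is bounded in $L^p$ if and only if \eqref{range} holds.

{\rm(b)} If $|n-2m|\le\delta$, then $\Delta$ is not an isomorphism for any $p$.

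{\rm(c)} If $\delta=0$ and $m=n/2$, then $\gamma_m>0$, and $H^s_{m,p}(X)$ is the topological direct sum of $\ker\Delta$ and $\Delta(H^{s+2}_{m,p}(X))$ if and only if \eqref{range} holds.
\end{Main}

Bruna observed that his range can be written
\begin{equation}\label{old}
|2/p-1|<\sqrt\mu/|\rho|,
\end{equation}
where $\mu$ is the bottom of the $L^2$-spectrum on $m$-forms. Condition \eqref{old} is known to be sufficient on every $X$ (see below). It turns out to be necessary in rank one and for complex $G$. For split $G$, on the other hand, it is not sharp in any degree $1\le m<(n-\delta)/2$. The difference can be large:

\begin{corollary}\label{cor}
{\rm(a)} Let $1\le m<n/2$. Then $\Delta$ is an isomorphism for all $1<p<\infty$ if and only if either $X$ is a product of hyperbolic planes, or $m=1$ and $\g$ is split with no factor of type $G_2$.

{\rm(b)} Let $X=SL(N,\R)/SO(N)$, $N\ge3$, and $R=N(N^2-1)/6$. Then $\gamma_m^2=(R-m^2)/(R-1)$ for $1\le m\le N-1$.
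\end{corollary}

Theorem \ref{A} comes from a description of the whole spectrum, which is not restricted to forms. Let $(\tau,V)$ be a nonzero finite-dimensional unitary representation of $K$. Let $D=-\Omega$, with $\Omega$ the Casimir operator, act on sections of $G\times_KV$. For $V=\bigwedge^m\pp_\C^*$ one has $D=\Delta$ by Kuga's lemma. Let $h(H)$ be the largest eigenvalue of $H\in i\kk$ on $V^*$, and put
\begin{equation}\label{f}
f(H)=h(H)+\tfrac14\tr_{\kk_\C}|\ad H|-\tfrac14\tr_{\pp_\C}|\ad H|.
\end{equation}
For $m$-forms this is \eqref{fm}, because $a_{n+1-j}=-a_j$. Define $\ell_P,\mu_P$ by \eqref{mu}. Let $\Sigma_d$ be the finite set of eigenvalues of $-\Omega$ on the discrete series of $G$ that share a $K$-type with $V^*$. For $0\le\gamma\le1$ set
\[
\Pi(c,b)=\{c+\zeta^2:|\im\zeta|\le b\},\qquad
\Sigma_\gamma=\Sigma_d\cup\bigcup_{P\ne G}\Pi(\mu_P,\gamma|\rho_P|).
\]

\begin{Main}\label{B}
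For $1\le p\le\infty$, the spectrum of $D$ in $L^p(X)$ is $\Sigma_\gamma$, with $\gamma=|2/p-1|$.
\end{Main}

\begin{Main}\label{C}
Let $\Gamma\subset G$ be discrete and torsion-free. Assume that the $L^2$-spectrum of the Laplacian on functions of $Y=\Gamma\backslash X$ begins at $|\rho|^2$. Then for $1\le p\le\infty$ the spectrum of $D$ in $L^p(Y)$ is contained in $\Sigma_{|2/p-1|}$, with equality if the injectivity radius of $Y$ is unbounded.

In particular $\Delta\colon H^{s+2}_{m,p}(Y)\to H^s_{m,p}(Y)$, $1<p<\infty$, is an isomorphism when $|n-2m|>\delta$ and \eqref{range} holds. If the injectivity radius is unbounded, it is an isomorphism in no other case.
\end{Main}

By \cite{LWW}, the assumption on $\Gamma$ is equivalent to the temperedness of $L^2(\Gamma\backslash G)$. For simple $G$ it already forces the injectivity radius to be unbounded (\cite{GL} in rank one, \cite{FG} in higher rank).

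For \emph{functions}, Theorem \ref{B} is due to Taylor \cite{Ta}. For forms on $\Hn$, the sharpness of Bruna's range is contained in Lee's Fredholm theorem for asymptotically hyperbolic manifolds \cite{Le}; Biquard \cite{Bi} has related results for the other rank one geometries. The full $L^p$-spectrum on forms in $\Hn$ was computed by Charalambous and Lu \cite{CL}, and Siasos \cite{Si} treated cusp-free geometrically finite quotients. Extending Taylor's method, \cite{CL} also encloses the spectrum of a general manifold in one parabolic region, which on $X$ gives the sufficiency of \eqref{old}. As far as we know this was the best range available in higher rank; see also \cite{Lo}, and \cite{Ca} for bounds on Green kernels. For $p=2$, the role of the condition $|n-2m|\le\delta$ is known from \cite{Bo,LM,Ol}, and the rank one spectrum is studied in \cite{CP}. A union of regions indexed by parabolic subgroups also appears in a conjecture of Ji and Weber \cite{JW} on functions on arithmetic quotients.

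We neither construct nor estimate a Green kernel. In section 2 we prove a variant of Shnol's theorem (cf.\ \cite{Sh}): approximate eigensections in $L^p$ produce a true eigenfunction bounded by $\Xi^{1-\gamma}$, where $\Xi$ is Harish-Chandra's function, and conversely. The key inequality is Herz's majorization principle \cite{He}, in the form given in \cite{CHH}. In section 3 the Langlands classification identifies the possible eigenvalues, and an extremal problem removes the representation theory from the answer. That extremal problem is closely related to Vogan's theory of lowest $K$-types \cite{Vo}, but we solve it directly. Section 4 contains the proofs of the theorems and the examples.

\bigskip
\noindent{\bf 1.2.} We fix notation and state the known facts that will be used. The group $G$ is connected, linear and semisimple, without compact factors, and $\theta$ is the Cartan involution. The metric comes from an invariant form $B$ on $\g$, a positive multiple of the Killing form on each simple ideal. This form defines $\Omega$. It is an inner product on $i\kk\oplus\pp$, by which we identify subspaces with their duals.

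Langlands decompositions are taken with $\fa_P\subset\pp$. Up to conjugation by $K$ there are finitely many $P$. If $P'\subset P$, then $\fm_{P'}\subset\fm_P$ and $\rho_{P'}|_{\fa_P}=\rho_P$, so $|\rho_{P'}|\ge|\rho_P|$.

\smallskip
\emph{Spherical functions} \cite[Ch.~VII]{Kn}. Let $\fa$ belong to a fixed minimal parabolic subgroup, let $W$ be the Weyl group, and let $\varphi_\nu$, $\nu\in\fa$, be the spherical functions, with $\varphi_\rho=1$ and $\varphi_0=\Xi$. The function $\nu\mapsto\log\varphi_\nu(g)$ is convex and $W$-invariant. For $T$ in the closed positive chamber,
\begin{equation}\label{Xi}
\Xi(\exp T)\le C(1+|T|)^de^{-\rho(T)} .
\end{equation}
Given $0\le\gamma\le1$, we use throughout the weight $w=\Xi^{1-\gamma}$. It satisfies
\begin{gather}
w(xgy)\le Cw(g)\quad\text{for $x,y$ in a compact set},\label{w1}\\
\int_Kw(xkg)\,dk\le w(x)w(g),\label{w2}\\
\varphi_{t\rho_P}\le w\quad\text{for $|t|\le\gamma$ and $P$ standard}.\label{w3}
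\end{gather}
Here \eqref{w1} is inherited from $\Xi$, and \eqref{w2} follows from the functional equation of $\Xi$ and Jensen's inequality. Inequality \eqref{w3} follows by convexity, since $\pm\rho_P$ lie in the convex hull of $W\rho$.

\smallskip
\emph{Elliptic estimates.} Sections over $Y=\Gamma\backslash X$ are functions $u\colon\Gamma\backslash G\to V$ with $u(gk)=\tau(k)^{-1}u(g)$. On them $D$ is $\nabla^*\nabla$ plus a parallel symmetric endomorphism. Interior estimates hold uniformly on the unit balls of $X$. Integrating them over $\Gamma\backslash G$ (or taking suprema) gives
\begin{align}
\|\nabla u\|_p&\le C(\|Du\|_p+\|u\|_p),&&1\le p\le\infty,\label{e1}\\
\|u\|_{p,s+2}&\le C(\|Du\|_{p,s}+\|u\|_p),&&1<p<\infty,\label{e2}
\end{align}
for all $u\in L^p$ for which the right side, in the weak sense, is finite.

Smoothing the distance to a point by right convolution gives cutoffs $\chi_R$, equal to $1$ on the ball $B_R$ and supported in $B_{2R}$, with all derivatives $O(1/R)$. So the Sobolev spaces $H^s_p$ can also be defined by weak derivatives. We give $D$ in $L^p$ the domain $\{u\in L^p:Du\in L^p\}$, which is $H^2_p$ if $1<p<\infty$, and call its spectrum $\Spec_p$. By \eqref{e1}, cutting off and mollifying, test sections form a core when $p<\infty$. The adjoint is then $D$ in $L^{p'}$.

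\smallskip
\emph{Discrete series} \cite[Theorems 9.20, 12.21 and \S XII.8]{Kn}. The group $M=M_P$ has discrete series exactly when $P$ is \emph{cuspidal}, that is, $\fm_P$ has a Cartan subalgebra $\ft\subset\kk$. For a positive system $\Psi$ of roots of $(\fm_P,\ft)$, let $\rho_c,\rho_{nc}$ be the half sums of its compact and noncompact roots, and $\rho_M=\rho_c+\rho_{nc}$. Then $|\rho_\g|^2=|\rho_M|^2+|\rho_P|^2$.

The discrete series of the identity component $M^0$ are given by the regular $\Lambda\in i\ft$ such that $\Lambda+\rho_M$ is analytically integral, where $\Psi$ makes $\Lambda$ dominant. The representation with parameter $\Lambda$ contains the $K\cap M^0$-type of highest weight $\Lambda+\rho_{nc}-\rho_c$. Every other highest weight in it is obtained from this one by adding roots in $\Psi$. The discrete series $\sigma$ of $M$ are the constituents of the representations induced from these, and we write $\Lambda_\sigma$ for a corresponding parameter. Compact $M$ is allowed.

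\smallskip
\emph{Induced representations} \cite[Ch.~VII, VIII]{Kn}. Let $I(P,\sigma,\nu)$, $\nu\in(\fa_P)_\C$, denote normalized induction. If $\sigma$ is in the discrete series, the $K$-finite coefficients of $I(P,\sigma,\nu)$ are $O(\varphi_{\re\nu})$, and $-\Omega$ acts by
\begin{equation}\label{cas}
|\rho_\g|^2-|\Lambda_\sigma|^2-B(\nu,\nu).
\end{equation}
By the Langlands classification, each irreducible $(\g,K)$-module $J$ is the quotient of some $I(Q,\omega,\nu)$ by the kernel of the standard intertwining operator $\mathcal A$. Here $Q$ is standard, $\omega$ is irreducible and tempered, and $\re\nu$ lies in the open positive chamber of $\fa_Q$; the case $Q=G$ is allowed. Moreover $\omega$ is a constituent of a representation unitarily induced from discrete series.

Langlands' limit formula \cite[Lemma 7.23]{Kn} states that for $K$-finite $u,v$, for $x\in M_Q$ and for $T$ in that chamber,
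\[
\lim_{t\to\infty}e^{t(\rho_Q-\nu)(T)}\langle I(x\exp tT)u,v\rangle=\langle\omega(x)(\mathcal Au)(e),v(e)\rangle .
\]
Take $\mathcal Au\ne0$ and $0\ne v\perp\ker\mathcal A$. After translating by $K$ we have $(\mathcal Au)(e)\ne0\ne v(e)$. Since $\omega$ is irreducible, the limit is nonzero for some $x$. So $J$ has a $K$-finite coefficient $c$ such that, for large $t$,
\begin{equation}\label{lang}
|c(x\exp tT)|\ge c_0e^{t(\re\nu-\rho_Q)(T)},\qquad c_0>0 .
\end{equation}

\section{Approximate eigensections and radial eigenfunctions}

\noindent{\bf 2.1.} In this section $1\le p\le\infty$, $\gamma=|2/p-1|$, and $\Gamma$ is as in Theorem \ref{C}, possibly trivial.

\begin{lemma}\label{herz}
If $u\in L^p(Y)$ and $v\in L^{p'}(Y)$ are sections, then
\[
\int_{\Gamma\backslash G}|u(xg)|\,|v(x)|\,dx\le w(g)\|u\|_p\|v\|_{p'} .
\]
\end{lemma}

\begin{proof}
The integral is $\langle A_g|u|,|v|\rangle$, where $A_g\psi(x)=\int_K\psi(xkg)\,dk$. The operator $A_g$ is a contraction in $L^1(Y)$ and in $L^\infty(Y)$. In a tempered representation, coefficients of $K$-fixed unit vectors are bounded by $\Xi$ \cite{CHH}. So $A_g$ has norm at most $\Xi(g)$ in $L^2(Y)$. The Riesz--Thorin theorem gives the bound $\Xi(g)^{1-\gamma}$ in $L^p(Y)$.
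\end{proof}

\begin{lemma}\label{der}
Let $F$ be a function on $G$, $K$-finite on the right, with $-\Omega F=zF$ and $|F|\le w$. Then $F$ is analytic, and $|UF|\le Cw$ for each left-invariant differential operator $U$. The constant depends on $F$ only through $z$ and its $K$-types. The same holds with left and right exchanged.
\end{lemma}

\begin{proof}
Let $\Omega_K$ be the Casimir operator of $K$. Then $\Omega-2\Omega_K$ is elliptic and left-invariant on $G$. A monic polynomial in it, determined by $z$ and the $K$-types, annihilates $F$. Apply interior estimates and \eqref{w1}.
\end{proof}

Give $\operatorname{End}V$ the Hilbert--Schmidt norm. Let $\mathcal R_z$ be the space of smooth $\Phi\colon G\to\operatorname{End}V$ such that $-\Omega\Phi=z\Phi$,
\begin{equation}\label{rad}
\Phi(k_1gk_2)=\tau(k_2)^{-1}\Phi(g)\tau(k_1)^{-1}\qquad(k_1,k_2\in K),
\end{equation}
and $\|\Phi\|:=\sup|\Phi|/w<\infty$. By Lemma \ref{der} it is a Banach space, on which the centre $Z(\g)$ of the enveloping algebra acts by bounded operators. Every bounded sequence in it has a subsequence converging, locally uniformly with all derivatives, to an element of $\mathcal R_z$.

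\begin{proposition}\label{limit}
Suppose that there are sections $u_j$ over $Y$ with $\|u_j\|_p=1$ and $\|(D-z)u_j\|_p\to0$. Then $\mathcal R_z$ contains a nonzero joint eigenfunction of $Z(\g)$.
\end{proposition}

\begin{proof}
Choose sections $v_j$ with $\|v_j\|_{p'}=1$ and $|\langle u_j,v_j\rangle|\ge\frac12$, and set
\[
\Phi_j(g)=\int_{\Gamma\backslash G}u_j(xg)\,v_j(x)^*\,dx .
\]
These functions are continuous and satisfy \eqref{rad}, and $|\tr\Phi_j(e)|\ge\frac12$. By Lemma \ref{herz},
\[
|\Phi_j|\le w,\qquad |(D-z)\Phi_j|\le\|(D-z)u_j\|_p\,w .
\]
The local form of \eqref{e1} for $p=\infty$ shows that the $\Phi_j$ are locally uniformly Lipschitz. A subsequence therefore converges locally uniformly. The limit solves the equation weakly, so it is smooth, and it is a nonzero element of $\mathcal R_z$.

Let $Z_1,\dots,Z_r$ generate $Z(\g)$. Suppose that $Z_1,\dots,Z_{i-1}$ have a nonzero joint eigenspace $\mathcal W\subset\mathcal R_z$; for $i=1$ take $\mathcal W=\mathcal R_z$. The bounded operator $Z_i$ on the Banach space $\mathcal W$ has an approximate eigenvalue $\chi$, for instance any boundary point of its spectrum. So there is a new sequence $\Phi_j\in\mathcal W$ with $\|\Phi_j\|=1$ and $\|(Z_i-\chi)\Phi_j\|\to0$. Choose $x_j$ with $|\Phi_j(x_j)|\ge w(x_j)/2$, and recentre at $x_j$:
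\[
\widetilde\Phi_j(g)=w(x_j)^{-2}\int_K\Phi_j(x_jkg)\,\Phi_j(x_jk)^*\,dk .
\]
This operation preserves \eqref{rad} and the eigenvalue equations. By \eqref{w2},
\[
\|\widetilde\Phi_j\|\le1,\qquad\|(Z_i-\chi)\widetilde\Phi_j\|\le\|(Z_i-\chi)\Phi_j\| .
\]
Also $\tr\widetilde\Phi_j(e)=|\Phi_j(x_j)|^2/w(x_j)^2\ge\frac14$. A limit of a subsequence is thus a nonzero element of $\mathcal W$ on which $Z_i$ acts by $\chi$. After $r$ steps we are done.
\end{proof}

\bigskip
\noindent{\bf 2.2.} For the converse direction let $q=\max(p,p')$, so that $q(1-\gamma)=2$ when $q<\infty$.

\begin{proposition}\label{shnol}
If $u\ne0$ is a section over $X$ with $Du=zu$ and $|u|\le Cw$, then there are test sections $u_j$ over $X$ with $\|u_j\|_q=1$ and $\|(D-z)u_j\|_q\to0$.
\end{proposition}

\begin{proof}
Let $N(R)=\|u\|_{L^q(B_R)}$. If $q=\infty$, $N$ is bounded. Otherwise $w^q=\Xi^2$, and the Jacobian in polar coordinates is $O(e^{2\rho})$, so $N$ grows at most polynomially by \eqref{Xi}. In both cases
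\[
\liminf_{R\to\infty}\frac{N(3R)}{R\,N(R)}=0 .
\]
The local form of \eqref{e1} gives $\|(D-z)(\chi_Ru)\|_q\le CN(3R)/R$, while $\|\chi_Ru\|_q\ge N(R)$. Normalize $\chi_Ru$ along a suitable sequence of radii.
\end{proof}

\section{Parabolic subgroups and parabolic regions}

\noindent{\bf 3.1.} We say that a pair $(P,\sigma)$ \emph{occurs} if $\sigma$ is a discrete series of $M_P$ sharing a $K\cap M_P$-type with $V^*$. By Frobenius reciprocity, this means that $I(P,\sigma,\nu)$ shares a $K$-type with $V^*$. For $0\le\gamma\le1$ let
\[
S_\gamma=\Sigma_d\cup\bigcup\Pi\bigl(|\rho_\g|^2-|\Lambda_\sigma|^2,\ \gamma|\rho_P|\bigr),
\]
the union being over the occurring pairs with $P\ne G$.

\begin{proposition}\label{eig}
{\rm(a)} If $\mathcal R_z$ contains a nonzero joint eigenfunction $\Phi$ of $Z(\g)$, then $z\in S_\gamma$.

{\rm(b)} If $z\in S_\gamma$, there is a section $u\ne0$ over $X$ with $Du=zu$ and $|u|\le Cw$.
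\end{proposition}

\begin{proof}
(a) The rows of $\Phi$ are functions $F\colon G\to V^*$ with $F(kg)=F(g)\tau(k)^{-1}$. Under the right action they generate a $(\g,K)$-module, which is finitely generated and has an infinitesimal character. By Harish-Chandra's theorem it has finite length \cite[Ch.~3, 4]{Wa}. Let $J$ be an irreducible submodule.

The map $F\mapsto F(e)$ from $J$ to $V^*$ commutes with $K$. It is nonzero, because the elements of $J$ are analytic and $J$ is stable under differentiation. So $J$ shares a $K$-type with $V^*$. Moreover, for some $v\in V$ the functional $\xi(F)=\langle F(e),v\rangle$ is nonzero and $K$-finite.

The coefficient of $J$ attached to $(F,\xi)$ is $g\mapsto\langle F(g),v\rangle$, since both functions are analytic and have the same derivatives at $e$. It is $O(w)$ by Lemma \ref{der}. The contragredient of $J$ is irreducible, so every $K$-finite coefficient is obtained from these by a right-invariant differential operator. By Lemma \ref{der} again, all $K$-finite coefficients of $J$ are $O(w)$.

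Let $(Q,\omega,\nu)$ be the Langlands data of $J$. If $Q\ne G$, take $T=\re\nu$ in \eqref{lang}. By \eqref{Xi} and \eqref{w1},
\[
w(x\exp tT)\le C(1+t)^de^{-t(1-\gamma)\rho_Q(T)} .
\]
Comparing the exponents gives $|T|^2\le\gamma\rho_Q(T)$. Hence $|\re\nu|\le\gamma|\rho_Q|$, which is also true for $Q=G$.

By induction in stages, $J$ is a subquotient of some $I(P,\sigma,\nu')$ with $P\subset Q$, $\sigma$ in the discrete series, and $\re\nu'=\re\nu$. The pair $(P,\sigma)$ occurs. If $P=G$, then $z\in\Sigma_d$. Otherwise \eqref{cas} gives $z=|\rho_\g|^2-|\Lambda_\sigma|^2+\zeta^2$ with $\zeta^2=-B(\nu',\nu')$, and
\[
2(\im\zeta)^2=|\zeta^2|-\re\zeta^2\le2|\re\nu'|^2\le2\gamma^2|\rho_P|^2 .
\]

(b) Write $z=|\rho_\g|^2-|\Lambda_\sigma|^2+\zeta^2$, where $(P,\sigma)$ occurs, $P$ is standard and $|\im\zeta|\le\gamma|\rho_P|$, with $\zeta=0$ if $P=G$. Let $\pi=I(P,\sigma,\nu)$, where $\nu=i\zeta\rho_P/|\rho_P|$, or $\nu=0$ if $P=G$. Take a nonzero $K$-map $j\colon V^*\to\pi$ and a $K$-finite functional $\xi$ with $\xi\circ j\ne0$. Then $u(g)=\xi\circ\pi(g)\circ j\in V$ is a nonzero section. It satisfies $Du=zu$ by \eqref{cas}, and $u=O(\varphi_{\re\nu})=O(w)$ by \eqref{w3}.
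\end{proof}

\bigskip
\noindent{\bf 3.2.} It remains to compute the largest $|\Lambda_\sigma|$. Let $H\in i(\kk\cap\fm_P)$. The maps $Z\mapsto Z\pm\theta Z$ identify $\fn_P$ with a complement of $\kk\cap\fm_P$ in $\kk$, and with a complement of $(\pp\cap\fm_P)\oplus\fa_P$ in $\pp$. They commute with $\ad H$, so the contributions of these complements to \eqref{f} cancel. Thus, if $P$ is cuspidal, $H\in i\ft$, and $\Psi=\Psi_c\cup\Psi_{nc}$ is any positive system, split into compact and noncompact roots,
\begin{equation}\label{froots}
f(H)=h(H)+\frac12\sum_{\alpha\in\Psi_c}|\alpha(H)|-\frac12\sum_{\alpha\in\Psi_{nc}}|\alpha(H)| .
\end{equation}

\begin{lemma}\label{ext}
{\rm(a)} If $(P',\sigma)$ occurs and $P'\subset P$, then $|\Lambda_\sigma|^2\le f(\Lambda_\sigma)$ and $|\Lambda_\sigma|\le\ell_P$.

{\rm(b)} For every $P$ there is an occurring pair $(P',\sigma)$ with $P'\subset P$ such that $|\Lambda_\sigma|=\ell_P$ and $\Lambda_\sigma+\rho_{nc}-\rho_c$ is a weight of $\ft$ on $V^*$.
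\end{lemma}

\begin{proof}
(a) Put $\Lambda=\Lambda_\sigma$. Some weight of $V^*$ is $\Lambda+\rho_{nc}-\rho_c$ plus a sum of positive roots. So $h(\Lambda)\ge\langle\Lambda+\rho_{nc}-\rho_c,\Lambda\rangle$, and \eqref{froots} gives $|\Lambda|^2\le f(\Lambda)\le\ell_P|\Lambda|$.

(b) If $\ell_P=0$, take $P'\subset P$ minimal. Then $M_{P'}\subset K$, and by (a) any constituent $\sigma$ of $V^*$ will do.

Suppose $\ell_P>0$, and let $H_0$ be a unit vector at which the maximum \eqref{mu} is attained. Let $\fa'\supset\fa_P$ be maximal among the abelian subspaces of $\pp$ commuting with $H_0$. An element of $\pp$ in the centre of the centralizer of $\fa'$ commutes with $H_0$, and hence lies in $\fa'$. So $\fa'=\fa_{P'}$ for some parabolic $P'\subset P$.

Now $iH_0\in\kk\cap\fm_{P'}$, and by maximality no nonzero element of $\pp\cap\fm_{P'}$ commutes with $H_0$. Therefore a maximal abelian subalgebra $\ft\ni iH_0$ of $\kk\cap\fm_{P'}$ is a Cartan subalgebra of $\fm_{P'}$, and no noncompact root vanishes at $H_0$.

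Choose a weight $\lambda$ of $\ft$ on $V^*$ with $\lambda(H_0)=h(H_0)$, and any positive system $\Psi$ making $H_0$ dominant. Put $\Lambda=\lambda+\rho_c-\rho_{nc}$. For $H\in i\ft$ near $H_0$ the roots in $\Psi_{nc}$ remain positive, so by \eqref{froots}
\[
\langle\Lambda,H\rangle\le f(H)\le\ell_P|H|,
\]
with equality at $H_0$. The two outer functions then have the same gradient at $H_0$, that is, $\Lambda=\ell_PH_0$.

If a compact root $\alpha$ vanished at $H_0$, this conclusion would also hold for $s_\alpha\Psi$. That is impossible, since the reflection changes $\rho_c$ and leaves $\Psi_{nc}$ unchanged. So $\Lambda$ is regular and dominant, and $\Lambda+\rho_M=\lambda+2\rho_c$ is analytically integral.

The discrete series of $M_{P'}^0$ with parameter $\Lambda$ contains the type of highest weight $\lambda$. So does $V^*$, because $\lambda+\alpha$ is not a weight for any $\alpha\in\Psi_c$. By Frobenius reciprocity, some constituent $\sigma$ of the representation induced to $M_{P'}$ occurs.
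\end{proof}

\begin{proposition}\label{equal}
$S_\gamma=\Sigma_\gamma$.
\end{proposition}

\begin{proof}
The region $\Pi(c,b)$ is $\{x+iy:x\ge c-b^2+y^2/(4b^2)\}$ if $b>0$, and $[c,\infty)$ if $b=0$. It grows when $c$ decreases or $b$ increases. So Lemma \ref{ext}(a) with $P'=P$ gives $S_\gamma\subset\Sigma_\gamma$. Lemma \ref{ext}(b) and $|\rho_{P'}|\ge|\rho_P|$ give the other inclusion.
\end{proof}

\section{Proof of the main theorems}

\noindent{\bf 4.1.} We first prove the spectral statement of Theorem \ref{C}. Theorem \ref{B} is its case $\Gamma=\{e\}$. Note that $\gamma=|2/p-1|$ is the same for $p$ and $p'$, and that $\Sigma_\gamma$ is invariant under complex conjugation.

Let $z\notin\Sigma_\gamma$. By Propositions \ref{limit}, \ref{eig}(a) and \ref{equal}, $D-z$ is bounded below in $L^p(Y)$, and $D-\bar z$ is bounded below in $L^{p'}(Y)$. If $p<\infty$, the range of $D-z$ is thus closed and dense, so $z\notin\Spec_p$. The case $p=\infty$ follows by taking adjoints.

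Let $z\in\Sigma_\gamma$. Propositions \ref{equal}, \ref{eig}(b) and \ref{shnol} give compactly supported approximate eigensections in $L^q(X)$ for $z$ and for $\bar z$. If $Y$ contains injected balls of every radius, we can translate these sections by $G$ into such balls. Then $z,\bar z\in\Spec_q$ on $Y$, and by duality $z\in\Spec_{q'}$. This proves the equality.

The passage to Sobolev spaces, on $X$ or on $Y$, is given by the following lemma.

\begin{lemma}\label{sob}
For $1<p<\infty$ and any integer $s\ge0$, $D-z\colon H^{s+2}_p\to H^s_p$ is an isomorphism if and only if $z\notin\Spec_p$.
\end{lemma}

\begin{proof}
Sufficiency follows from \eqref{e2}. Conversely, assume that the map is bijective. By \eqref{e2} the $L^p$-kernel of $D-z$ lies in $H^{s+2}_p$, so it is zero. Take $-\kappa\notin\Sigma_\gamma$ and $L=(D+\kappa)^{-1}$. For $u\in L^p$ we have $u-(z+\kappa)Lu=(D-z)Lu$. So $u$ is congruent to $(z+\kappa)^jL^ju\in H^{2j}_p$ modulo the range of $D-z$. Taking $2j\ge s$ shows that this range is all of $L^p$.
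\end{proof}

\bigskip
\noindent{\bf 4.2.} From now on $V^*=\bigwedge^m\pp_\C$. Using the Hodge star we may assume $m\le n/2$.

\begin{lemma}\label{zero}
{\rm(a)} All $\mu_P$ are nonnegative, and $\gamma_m=0$ if and only if $\delta>0$ and $n-2m\le\delta$.

{\rm(b)} $\Sigma_d=\{0\}$ if $\delta=0$ and $m=n/2$. Otherwise $\Sigma_d$ is empty.
\end{lemma}

\begin{proof}
(a) Let $0\ne H\in i\kk$. Choose a Cartan subalgebra of $\g_\C$ containing $H$ and a positive system making $H$ dominant. Then $\frac14\tr|\ad H|=\langle\rho_\g,H\rangle$, so $f(H)\le|\rho_\g||H|$ by \eqref{fm}. Equality holds exactly when $H$ is a positive multiple of $\rho_\g$ and $a_j(H)=0$ for $m<j\le n/2$.

A multiple $H\in i\kk$ of $\rho_\g$ is regular. Its centralizer in $\g$ is then a Cartan subalgebra containing a Cartan subalgebra of $\kk$, so it meets $\pp$ in dimension $\delta$. Thus exactly $(n-\delta)/2$ of the $a_j(H)$ are positive. If moreover $H\in i\fm_P$ with $P\ne G$, the centralizer contains $\fa_P$, so $\delta>0$. This proves necessity.

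Conversely, let $\delta>0$ and $n-2m\le\delta$. Take a fundamental Cartan subalgebra $\ft\oplus\fa'$, where $\dim\fa'=\delta$, with a $\theta$-stable positive system. Then $\rho_\g\in i\ft$. For $P$ with $\fa_P=\fa'$, the vector $H=\rho_\g$ shows that $\mu_P=0$.

(b) Discrete series of $G$ exist only if $\delta=0$. Suppose that one with parameter $\Lambda$ occurs. The weights of $V^*$ lie in the root lattice, and hence so does $\Lambda-\rho_\g$. As $\Lambda$ is also regular, $|\Lambda|\ge|\rho_\g|$. On the other hand, Lemma \ref{ext}(a) gives
\[
|\Lambda|^2\le|\rho_\g||\Lambda|-\sum_{m<j\le n/2}a_j(\Lambda),
\]
and $a_j(\Lambda)>0$ for $j\le n/2$. So $m=n/2$ and the eigenvalue \eqref{cas} is $0$. Finally, $\Lambda=\rho_\g$ does occur in degree $n/2$: the wedge of the positive noncompact root vectors is a highest weight vector of weight $2\rho_{nc}$.
\end{proof}

A region $\Pi(\mu_P,\gamma|\rho_P|)$ contains $0$ exactly when $\gamma|\rho_P|\ge\sqrt{\mu_P}$. With Lemmas \ref{sob} and \ref{zero}, this proves the isomorphism statements in Theorem \ref{A}(a), (b) and in Theorem \ref{C}.

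For the remaining statements we work on $X$. We need that \emph{for $z\notin\Sigma_\gamma$ the resolvents in $L^p$ and $L^2$ agree on $L^p\cap L^2$}. Indeed, the difference $v\in L^p+L^2$ of the two solutions satisfies $\Delta v=zv$. Hence $|v(x)|\le C\int_{B(x,1)}|v|$, and $v\in L^r$ with $r=\max(p,2)$. Since $\Spec_r\subset\Sigma_\gamma$, we get $v=0$.

\smallskip
\emph{Riesz transforms.} Let $|n-2m|>\delta$, so that $\Delta^{-1}$ is defined in $L^2$. If \eqref{range} holds, the operators $\nabla^i\Delta^{-1}$, $i\le2$, are bounded in $L^p$ by the above and \eqref{e2}.

Conversely, suppose that one of them is bounded. The space $X$ has a Busemann function whose Laplacian is a nonzero constant. Integrating by parts against it gives $\|\psi\|_p\le C\|\nabla\psi\|_p$ for compactly supported Lipschitz functions $\psi$. Taking $\psi=(|\alpha|-\varepsilon)_+$ extends this inequality to smooth tensors $\alpha$ vanishing at infinity.

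For $\eta\in\mathcal D_m$, the form $\Delta^{-1}\eta$ lies in every $H^s_{m,2}$, so all its derivatives vanish at infinity. It follows that $\|\Delta^{-1}\eta\|_p\le C\|\eta\|_p$. The extension of $\Delta^{-1}$ to $L^p$ is a right inverse of $\Delta$ because $\Delta$ is closed, and a left inverse because $\mathcal D_m$ is a core. So $0\notin\Spec_p$, and \eqref{range} holds.

\smallskip
\emph{The middle degree.} Let $\delta=0$ and $m=n/2$. If \eqref{range} holds, $0$ is isolated in $\Spec_p$. Its Riesz projection $E$ agrees on $L^p\cap L^2$ with the orthogonal projection onto harmonic forms, so $\Delta E=0$. Also, $\Delta$ is invertible on $(1-E)L^p$. By \eqref{e2}, $E$ is bounded in $H^s_{m,p}$ and $(1-E)H^s_{m,p}=\Delta(H^{s+2}_{m,p})$. This is the required decomposition.

Conversely, assume the decomposition. Then $\Delta$ is a closed bijective operator in the second summand and zero in the first. So $\Delta-z$ is an isomorphism for small $z\ne0$, and $0$ is isolated in $\Spec_p$ by Lemma \ref{sob}. The regions $\Pi$ have no isolated points, so none of them contains $0$. This gives \eqref{range} and completes the proof of Theorem \ref{A}. \qed

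\bigskip
\noindent{\bf 4.3.} We now make $\gamma_m$ explicit.

\begin{proposition}\label{finite}
One has
\begin{equation}\label{fin}
\gamma_m^2=1-\max\frac{\langle\xi,\xi+2\rho_M\rangle}{|\rho_P|^2}.
\end{equation}
The maximum is over the proper cuspidal $P$, the positive systems $\Psi$ of $(\fm_P,\ft)$, and the $\Psi$-dominant $\xi\in i\ft$ such that $2\rho_{nc}+\xi$ is a weight of $\ft$ on $\bigwedge^m\pp_\C$. In particular $\gamma_m\le1$, with equality if and only if all such $\xi$ vanish.
\end{proposition}

\begin{proof}
Put $\Lambda=\rho_M+\xi$. Then
\[
1-\frac{\langle\xi,\xi+2\rho_M\rangle}{|\rho_P|^2}=\frac{|\rho_\g|^2-|\Lambda|^2}{|\rho_P|^2}.
\]
For data as in the statement, \eqref{froots} gives $f(\Lambda)\ge|\Lambda|^2$. So $|\Lambda|\le\ell_P$, and this quotient is at least $\gamma_m^2$.

Conversely, take $P$ with $\mu_P=\gamma_m^2|\rho_P|^2$, and $(P',\sigma)$ as in Lemma \ref{ext}(b). For $\xi=\Lambda_\sigma-\rho_M$, the vector $2\rho_{nc}+\xi$ is a weight of $V^*$, and hence of the $\fm_{P'}$-module $\bigwedge^m\g_\C$. So $\xi$ is integral. It is dominant because $\Lambda_\sigma$ is regular and dominant. The corresponding quotient is $\mu_P/|\rho_{P'}|^2\le\gamma_m^2$.
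\end{proof}

For $\Hn$ one has $\fm_P=\mathfrak{so}(n-1)$ and $|\rho_P|=(n-1)/2$. If $m<n/2$, the best $\xi$ is $e_1+\dots+e_m$, with $\langle\xi,\xi+2\rho_M\rangle=m(n-1-m)$. So $\gamma_m=(n-1-2m)/(n-1)$, which is Bruna's range. If $m=n/2$, one finds $\gamma_m=1/(n-1)$.

In general, for $|n-2m|>\delta$, Theorem \ref{B} gives $\mu=\min_{P\ne G}\mu_P$. In rank one, and for complex $G$, the proper cuspidal $P$ are minimal, so $\gamma_m=\sqrt\mu/|\rho|$ and \eqref{old} is exact.

Suppose instead that $G$ is split and $1\le m<(n-\delta)/2$, so that the rank is at least two. A minimal $P$ has $\mu_P=|\rho|^2$, while a $P$ with $\fm_P\cong\mathfrak{sl}(2,\R)$ has $\ell_P>0$ by \eqref{froots}. Hence $0<\mu<|\rho|^2$. Since $|\rho_P|<|\rho|$ for all nonminimal $P$, we get $\gamma_m>\sqrt\mu/|\rho|$.

\begin{proof}[Proof of Corollary \ref{cor}]
(a) We must decide when all $\xi$ in \eqref{fin} vanish. If $\g$ is not split, take $P$ minimal. Then $\rho_{nc}=0$, and $\ft\ne0$ acts nontrivially on $\bigwedge^m\pp_\C$. So some $\xi$ is nonzero.

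Let $\g$ be split, with a simple factor of rank at least two. Take a simple root $\alpha$ of this factor, and the corresponding $P$ with $\fm_P\cong\mathfrak{sl}(2,\R)$. The eigenvalues on $\pp_\C$ of the coroot in $i\ft$ include $2$ and the numbers $\langle\beta,\alpha^\vee\rangle$, for positive $\beta\ne\alpha$. One of the latter is at least $1$, and it is $3$ for the short root $\alpha$ of $G_2$. Since $2\rho_{nc}$ takes the value $2$ on the coroot, some $\xi$ is nonzero if $m\ge2$ or if the factor is $G_2$. This proves necessity.

For a product of hyperbolic planes, $\fm_P\cong\mathfrak{sl}(2,\R)^k$. The weights of $\bigwedge^m\pp_\C$ are at most $2$ on each coroot, so $\xi=0$.

Finally let $m=1$ and let $\g$ be split without factors $G_2$. Then $\fm_P$ is split semisimple. Suppose that $\xi$ is nonzero on one of its simple ideals, with highest root $\beta$. Then $\langle\xi,\beta^\vee\rangle\ge1$. We claim that $\langle2\rho_{nc},\beta^\vee\rangle\ge2$.

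Every positive root pairs nonnegatively with $\beta^\vee$, so the claim is clear if $\beta$ is noncompact. If $\beta$ is compact, the roots $\alpha$ with $\langle\alpha,\beta^\vee\rangle=1$ come in pairs $\alpha,\beta-\alpha$ of the same type. They cannot all be compact, because the root spaces on which $\beta^\vee$ is nonzero generate the ideal. This proves the claim. Thus $\beta^\vee$ has an eigenvalue at least $3$ on $\pp_\C$, which is impossible without a factor $G_2$.

(b) Take for $B$ the trace form. The cuspidal $P$ have $\fm_P\cong\mathfrak{sl}(2,\R)^k$ and $|\rho_P|^2=(R-k)/2$, while $|\rho_\g|^2=R/2$. Let $b_1\ge\dots\ge b_k\ge1$ be the values of $\rho_M+\xi$ on the coroots. Then
\[
\gamma_m^2=\min\frac{R-\sum b_i^2}{R-k},
\]
subject to $(b_i+1)_i$ being a weight of $\bigwedge^m\pp_\C$. The nonzero weights of $\pp_\C$ are $\pm2e_i$ and $\pm e_i\pm e_j$, once each, and $\pm e_i$, each $N-2k$ times.

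For $k=0$ the quotient is $1$. For $k=1$ the largest $b_1$ is $m$, which gives the stated value. Since $R\ge m^2$, it suffices to show that $\sum b_i^2\le m^2$ when $k\ge2$. In that case the list of weights gives
\[
\textstyle\sum b_i\le2m-2,\qquad b_1+b_2\le m+1,\qquad b_1\le m-1 .
\]
The last inequality holds because $b_1=m$ would force all $m$ weights to involve $e_1$, and then $b_2+1\le1$. Consequently
\[
\textstyle\sum b_i^2\le b_1^2+b_2(2m-2-b_1).
\]
If $b_1\le(m+1)/2$, this is at most $b_1(2m-2)\le m^2-1$. Otherwise replace $b_2$ by $m+1-b_1$. The result is a convex function of $b_1$, equal to $m^2-1$ at both $(m+1)/2$ and $m-1$. So $\sum b_i^2\le m^2-1$ in either case.
\end{proof}

\bigskip
\noindent{\bf 4.4.} We close with two comments. First, suppose $\gamma_m<1$. Proposition \ref{eig}(b) with $\gamma=\gamma_m$ gives a nonzero harmonic $m$-form that is $O(\Xi^{1-\gamma_m})$. It lies in $L^p$ for all $p>2/(1-\gamma_m)$. So beyond the upper endpoint $\Delta$ is not injective, and below the lower endpoint its range is not dense.

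Second, temperedness enters only through Lemma \ref{herz}. Suppose merely that $\|A_g\|_{L^2(Y)}\le C\,\Xi(g)^{1-\vartheta}$ for some $0\le\vartheta\le1$. The same proof then gives $\Spec_p\subset\Sigma_{\gamma'}$ on $Y$, where $1-\gamma'=(1-\vartheta)(1-\gamma)$. We do not claim that this inclusion is sharp when $\vartheta>0$.

\end{document}
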